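\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\negl}{O(T^{-\infty})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}{Convention}

\title{Asymptotic equivalence of locally stationary Hawkes processes\\ and Gaussian white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Locally stationary Hawkes processes describe self-exciting events whose baseline intensity and fertility function evolve over time. Their nonparametric theory has so far been developed one estimator at a time. We identify the statistical experiment itself. Let the parameters have H\"older smoothness $\alpha$ in the lag and $\beta$ in time. If $1/\alpha+1/\beta<2$, observing the process is globally asymptotically equivalent, in Le Cam's sense, to observing an explicit signal in Gaussian white noise. If $1/\alpha+1/\beta\geq2$, it is not equivalent to any Gaussian shift experiment. The result includes stationary Hawkes processes, for which the condition is $\alpha>1/2$. As applications we obtain efficient confidence intervals for the smoothed local Bartlett spectrum and, for weak excitation, a white noise model on the time-frequency plane.
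\end{abstract}

\section{Introduction}

Data sets in finance, seismology or neuroscience are often long enough for their dynamics to change during the observation period. For time series, such changes are commonly described by the locally stationary models of \citet{Da96}, and time-frequency estimators are judged against a Gaussian white noise benchmark \citep{NvS97}. For Gaussian series this benchmark is fully justified. \citet{GNZ10} in the stationary case, and \citet{BMR24} in the locally stationary case, proved that the series and the white noise are \emph{asymptotically equivalent} in the sense of \citet{LC86}. Every decision problem with bounded loss then has asymptotically the same risks in the two models.

To our knowledge no such result exists for the self-exciting point processes of \citet{Ha71}, even in the stationary case. Their locally stationary version was introduced by \citet{RvSS16}. \citet{RvS19} estimated its local mean density and local Bartlett spectrum by kernel smoothing. They compared their rate with the time series benchmark, while pointing out that the comparison was not rigorous. They left open the questions of optimality, of limit distributions and of adaptation, and they expected methods using the autoregressive structure to be more efficient than moment methods. All these questions depend on a more basic one: what information does the observed path contain?

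In this paper we answer this question. Above an explicit smoothness threshold, the path carries the same information as the square root of a local Hawkes likelihood observed in white noise. At and below the threshold no Gaussian shift model is adequate, whatever its signal. The main difficulty is that, near the threshold, the number of relevant parameters is almost the number of observed events. We therefore need a Gaussian approximation of a dependent score vector of nearly full dimension, and it must hold under all parameters at once.

Section~\ref{sec:prep} defines the two experiments. Section~\ref{sec:main} states the results and relates them to earlier work. Section~\ref{sec:gauss} proves a multiscale Gaussian approximation of exponential families, which does not involve point processes. The remaining proofs are in the Appendix.

\section{Preparatory material}\label{sec:prep}

\subsection{Conventions and notation}

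The observation length $T$ is large, and we put $\ell=\lceil(\log T)^2\rceil$ and $L=\ell^3$. The $L^q$ norm of a function is $|\cdot|_q$, and $\|\cdot\|$ is the operator norm. We identify quadratic forms on Euclidean spaces with symmetric matrices.

\begin{convention}
The positive constants $c,C$ depend only on the constants in the assumptions. We write $a\lesssim b$ if $a\leq C\ell^Cb$, so that this symbol hides powers of $\log T$.
\end{convention}

\begin{convention}
A quantity is \emph{negligible}, written $\negl$, if it is $O(T^{-k})$ for every $k$, uniformly in the parameter. An event has \emph{overwhelming probability} if its complement has negligible probability.
\end{convention}

The Le Cam distance $\Delta$ between two experiments with the same parameter set is the infimum of the $\epsilon$ such that each is mapped to within $\epsilon$ of the other, in total variation and uniformly in the parameter, by a randomisation that does not depend on the parameter. A \emph{Gaussian shift} is the observation of a vector $\mu_\theta$ of a Hilbert space in standard white noise. The mean map $\theta\mapsto\mu_\theta$ is arbitrary. For a nonnegative quadratic form $\Sigma$, we denote by $\cN(\Sigma)$ the shift with a linear mean map satisfying $|\mu_h|^2=\Sigma(h)$. We use three standard facts.
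\begin{itemize}
\item[(F1)] Two shifts in the same space satisfy $\Delta\leq\sup_\theta|\mu_\theta-\mu'_\theta|$. In particular, replacing $\cN(\Sigma)$ by $\cN(\Sigma')$ costs at most $\sup_h\|\Sigma-\Sigma'\|^{1/2}|h|$, and replacing it by $\cN(\Sigma+\Sigma')$ costs at most $\sup_h\Sigma'(h)^{1/2}$.
\item[(F2)] Couple the reference laws of two dominated experiments, and let $\Lambda_\theta,\Lambda'_\theta$ be the likelihood ratios. The two conditional laws of the coupling are randomisations with errors at most $\E|\Lambda_\theta-\Lambda'_\theta|$.
\item[(F3)] Suppose that $\mathcal E_0$ has a finitely valued estimator $\hat\theta$ such that $\theta\in\Theta(\hat\theta)$ with probability at least $1-\epsilon'$, and that $\Delta(\mathcal E_1,\mathcal E_2)\leq\epsilon$ on each set $\Theta(\theta_0)$. Then $\Delta(\mathcal E_0\otimes\mathcal E_1,\mathcal E_0\otimes\mathcal E_2)\leq\epsilon+\epsilon'$.
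\end{itemize}
For (F3), apply the randomisation attached to $\hat\theta$, as in \citet{Nu96}.

\subsection{Locally stationary Hawkes processes}

The parameter $\theta=(\nu,p)$ consists of a baseline intensity $\nu(u)$ and a fertility function $p(s;u)$, where $u\in[0,1]$ is rescaled time and $s>0$ is the lag. We view it as one function on $(\{*\}\cup(0,\infty))\times[0,1]$, with $\theta(*,u)=\nu(u)$ and $\theta(s,u)=p(s;u)$. The point $*$ has mass one. Such a function $g$ is extended as a constant to $u<0$ and to $u>1$. Its section at time $u$ is $g(u)$, and $g^\ell$ is obtained by setting $g$ to zero at lags $s>\ell$. For a point process $N$ let
$$
X_t(g)=g(*,t/T)+\int_{(-\infty,t)}g(t-s,t/T)\,N(\mathrm ds).
$$
The locally stationary Hawkes process has conditional intensity $\lambda_t=X_t(\theta)$. It is a Poisson cluster process: immigrants arrive at rate $\nu(t/T)$, and a point at $s$ has children at rate $p(t-s;t/T)$ \citep{HO74,RvSS16}. We denote by $\cH_T$ the observation of $N$ on $[0,T]$.

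\subsection{Local Bartlett spectrum and Fisher information}

The stationary process with parameter $\theta(u)$ has mean density and Bartlett spectral density
$$
m(u)=\frac{\nu(u)}{1-\hat p(0;u)},\qquad
\gamma(u;\omega)=\frac{m(u)}{2\pi|1-\hat p(\omega;u)|^2},
$$
where $\hat p(\omega;u)=\int p(s;u)\e^{-\mathrm i\omega s}\dd s$. With the expectation taken under this stationary process, the local and integrated information forms are
$$
I_{\theta(u)}(g(u))=\E\big[X_0(g(u))^2/\lambda_0\big],\qquad
\cI_\theta(g)=\int_0^1I_{\theta(u)}(g(u))\dd u .
$$

\subsection{The white noise experiment}

Let $x$ be a finite subset of the circle $\R/L\mathbb Z$, and let $|x|$ be its cardinality. Such sets carry the measure $\mu=\sum_{k\geq0}\mathrm{Leb}^{\otimes k}/k!$. Define the periodic Hawkes likelihood
$$
f_{\theta(u)}(x)=\exp\Big(-\int_0^L\lambda_t(x)\dd t\Big)\prod_{t\in x}\lambda_t(x),\qquad
\lambda_t(x)=\nu(u)+\sum_{s\in x\setminus\{t\}}p^\ell\big((t-s)\bmod L;u\big).
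$$
The experiment $\cG_T$ is the observation of
\begin{equation}\label{eq:wn}
\mathrm dY(u,x)=\sqrt{f_{\theta(u)}(x)}\dd u\,\mu(\mathrm dx)+\frac12\sqrt{\frac LT}\dd\mathbb W(u,x),\qquad u\in[0,1],
\end{equation}
where $\mathbb W$ is Gaussian white noise with control measure $\mathrm du\,\mu(\mathrm dx)$. It is the Gaussian shift with mean map $F(\theta)=2\sqrt{T/L}\,\sqrt{f_\theta}$.

\section{Equivalence and non-equivalence}\label{sec:main}

\subsection{Main assumptions}

Fix $\alpha\in(0,\infty)$, $\beta\in(0,\infty]$, $d>0$, $\zeta\in(0,1)$ and $0<\nu_*<R$. The $C^\alpha$ norm is the sum of the sup norms of the derivatives of orders $0,\dots,k=\lceil\alpha\rceil-1$ and of the $(\alpha-k)$-H\"older constant of the last one. The parameter set $\Theta$ is defined by two conditions.
\begin{itemize}
\item[(LS-1)] $\nu\geq\nu_*$, $p\geq0$, and $\int_0^\infty\e^{ds}p(s;u)\dd s\leq\zeta$ for all $u$.
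\item[(LS-2)] The $C^\beta$ norm of $\nu$ is at most $R$. The function $\e^{ds}p(s;u)$ has $C^\alpha$ norm at most $R$ in $s$ for each $u$, and $C^\beta$ norm at most $R$ in $u$ for each $s$.
\end{itemize}
By convention $\beta=\infty$ means that $\theta$ does not depend on $u$ and is bounded by $R$. This is the stationary model. The exponential decay is that assumed by \citet{RvS19}. We set
$$
\kappa=\frac1\alpha+\frac1\beta,\qquad\delta=T^{-1/(2+\kappa)},\qquad
\epsilon_T=\sqrt T\,\delta^2=\delta^{1-\kappa/2}=T^{-\frac{2-\kappa}{4+2\kappa}} .
$$

\subsection{Main results}

\begin{theorem}\label{thm:main}
If $\kappa<2$, then $\Delta(\cH_T,\cG_T)\lesssim\epsilon_T$ on the whole of $\Theta$.

Moreover, fix $c_*>0$ and put $\Theta(\theta_0)=\{\theta\in\Theta:|\theta-\theta_0|_\infty\leq\ell^{c_*}\delta\}$. On this set, uniformly in $\theta_0\in\Theta$, both experiments are at distance $\lesssim\epsilon_T$ from $\cN(T\cI_{\theta_0})$ with parameter $\theta-\theta_0$. If $c_*$ is large, each of them has an estimator $\hat\theta$ such that $\theta\in\Theta(\hat\theta)$ with overwhelming probability.
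\end{theorem}

The smoothness condition cannot be relaxed by choosing another signal or another Hilbert space.

\begin{theorem}\label{thm:neg}
If $\kappa\geq2$, then $\liminf_{T\to\infty}\Delta(\cH_T,\cG'_T)>0$ for every family $(\cG'_T)$ of Gaussian shifts indexed by $\Theta$.
\end{theorem}

\subsection{Immediate consequences and related works}

By Theorem~\ref{thm:main}, for any loss with values in $[0,1]$, every risk function available in one experiment is available in the other up to an error $\lesssim\epsilon_T$. This covers minimax and Bayes risks, tests and confidence sets. It also covers adaptation to smoother subclasses of $\Theta$, since the same randomisations serve for all of them.

We give two applications to time-frequency analysis. Let $w$ be a probability density on $[0,1]$ with $w\leq\sqrt T$, and let $\varpi$ be a probability measure on $\R$. Both may depend on $T$, for instance through bandwidths. The smoothed spectrum and its information bound are
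$$
\Psi(\theta)=\iint\gamma(u;\omega)\,w(u)\dd u\,\varpi(\mathrm d\omega),\qquad
\sigma_T^2(\theta)=\sup_g\frac{(\mathrm D\Psi_\theta\,g)^2}{T\,\cI_\theta(g)},
$$
where $g\neq0$ ranges over bounded functions with bounded support.

\begin{corollary}\label{cor:clt}
Let $\kappa<2$ and $\beta<\infty$. There are randomised estimators $\hat\Psi$ and $\hat\sigma$ in $\cH_T$ such that, uniformly over $\Theta$, the ratio $(\hat\Psi-\Psi(\theta))/\hat\sigma$ converges in law to a standard Gaussian variable and $\hat\sigma\leq(1+o_{\pr}(1))\,\sigma_T(\theta)$.
\end{corollary}

\citet{RvS19} display departures from the Poisson model through the normalised spectrum $2\pi\gamma/m$. Near the Poisson model, its logarithm is the signal of an equivalent experiment.

\begin{corollary}\label{cor:tf}
Let $\kappa<2$ and $\theta_0=(\nu_0,0)\in\Theta$. On $\Theta(\theta_0)$, the experiment $\cH_T$ is at distance $\lesssim\epsilon_T$ from the observation, with independent white noises, of
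\begin{align*}
\mathrm dY_1(u)&=2\sqrt{m(u)}\dd u+T^{-1/2}\dd\mathbb W_1(u),\\
\mathrm dY_2(u,\omega)&=\log\frac{2\pi\gamma(u;\omega)}{m(u)}\dd u\dd\omega+\sqrt{2\pi/T}\dd\mathbb W_2(u,\omega),\qquad u\in[0,1],\ \omega>0 .
\end{align*}
\end{corollary}

For Hawkes processes, the closest earlier work is that of \citet{DR26}. They prove local asymptotic normality, a convolution theorem and a Bernstein--von Mises theorem for stationary multivariate processes with bounded memory, with the same information form $I$. Local asymptotic normality concerns fixed directions at the scale $T^{-1/2}$, whereas Theorem~\ref{thm:main} approximates the entire experiment. In the locally stationary case, \citet{Ma17} gives rates for a local least squares estimator and \citet{DGL25} study parametric estimation.

For other dependent data, \citet{GN06} treat nonparametric autoregression. The method of \citet{BMR24} for locally stationary Gaussian series of length $n$ requires an approximating dimension $K_n$ with $K_n^{10}\log n=o(n)$. Here the dimension is of order $T^{2\kappa/(2+\kappa)}$, up to logarithms, and the exponent tends to one at the threshold.

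For density estimation on an interval the threshold is smoothness $1/2$ \citep{Nu96,BZ98}. Our bound $\epsilon_T$ has the exponent found there by \citet{RSH18}, with $1/\kappa$ in the role of the smoothness. We do not prove that it is optimal here, and our randomisations are not designed as numerical procedures.

\subsection{Main ideas of the proofs}

We first reduce the memory to $\ell$ and select short, well separated intervals, called anchors. The anchors are almost independent, and the gaps between them are independent given the anchors. Conditioning of this kind is familiar from strong approximation \citep{BLW14}. The gaps, and then the anchors, are replaced by Gaussian observations using Proposition~\ref{prop:gauss} below.

The resulting local shifts must be glued into one. The square root of an ordinary likelihood on $[0,L]$ would not do, because its Fisher information has boundary terms of relative size $1/L$. On the circle the only correction comes from ancestral lines that close into a loop, and it is negligible. Periodisation thus plays the role of the circulant approximation in \citet{GNZ10}.

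For Theorem~\ref{thm:neg} we show that equivalence to any Gaussian shift forces a local reflection symmetry. The Hawkes model violates it, because a count of close pairs can lie far above its small mean but not far below. The sign-guessing problem that detects this is inspired by \citet{BZ98}.

\section{Gaussian approximation of exponential families}\label{sec:gauss}

\subsection{Setting}

Let $V$ be a Euclidean space with orthogonal projections $0=P_{-1}\leq P_0\leq\dots\leq P_J=\mathrm{Id}$, and put $\Pi_j=P_j-P_{j-1}$. Let $\xi_1,\dots,\xi_n$, with $n\leq T$, be independent centred vectors in $V$, and let $\Omega=\sum_i\mathrm{Cov}(\xi_i)$. The \emph{tilt} by $h\in V$ of the law of a vector $\xi$ has density proportional to $\e^{\ip h\xi}$. Let $\mathcal E$ be the observation of all the $\xi_i$ under the tilt by $h$. Finally let $\Sigma$ and $\Gamma$ be nonnegative matrices. We assume that, for some numbers $D_j\geq1$,
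\begin{equation}\label{eq:ass}
J\lesssim1,\qquad\operatorname{rank}P_j\lesssim D_j,\qquad|P_j\xi_i|^2\lesssim D_j,\qquad\|\Omega\|\lesssim T,\qquad\lambda_{\min}(\Sigma+\Gamma)\gtrsim T .
\end{equation}

\subsection{A multiscale bound}

\begin{proposition}\label{prop:gauss}
Under \eqref{eq:ass} there are randomisations in both directions between $\mathcal E\otimes\cN(\Gamma)$ and $\cN(\Sigma+\Gamma)$ with the following property. Let $h_j=\Pi_jh$ satisfy $|h_j|+|\ip{h_j}{\xi_i}|\lesssim a_j$ almost surely for all $i,j$, where $a=\sum_ja_j\leq T^{-c}$. Then their errors at $h$ are
\begin{equation}\label{eq:gauss}
\lesssim\sum_ja_j\sqrt{D_j}+\sqrt T\,a^2+T^{-1/2}\sum_j|P_j(\Omega-\Sigma)h_j| .
\end{equation}
\end{proposition}

Gaussian smoothing and expansions of Gaussian likelihood ratios were used for Wasserstein bounds by \citet{Zh18} and \citet{Bo20}, and the former also treats coordinates in a fixed order. Here one coupling must work under all tilts, and the component $h_j$ may only pay for the dimension $D_j$.

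\begin{proof}
We may assume $\sqrt Ta^2\leq1$.

\emph{Step 1: smoothing.} Let $\Sigma_0=\varrho\sum_jD_j\Pi_j$, where $1\leq\varrho\lesssim1$ is chosen so that $\ip{\xi_i}{\Sigma_0^{-1}\xi_i}\leq1$. For $t\in[0,1]$ put
$$
K=K_t=\Sigma_0+\Gamma+t\Sigma,\qquad U_t=\sum_i\varepsilon_i\xi_i+Z .
$$
Here $Z$ is centred Gaussian with covariance $K$, the $\varepsilon_i\in\{0,1\}$ vanish with probability $t$, and all variables are independent. The smallest eigenvalue of $K$ satisfies $k_t\gtrsim1+tT$.

By sufficiency, the two experiments are the families of tilts of $U_0$ and $U_1$ with the noise $\Sigma_0$ removed. Restoring this noise multiplies the likelihood ratio by an independent log-normal variable, whose $L^1$ distance from $1$ is at most $\Sigma_0(h)^{1/2}\lesssim\sum_ja_j\sqrt{D_j}$. By (F2) it remains to couple $U_0$ and $U_1$.

\emph{Step 2: a flow.} Let $\mu_i$ be the law of $\xi_i$ and $w_i=\mathbf 1\{\varepsilon_i=0\}/t$. For smooth $\phi$ whose derivatives grow at most exponentially,
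$$
\frac{\mathrm d}{\mathrm dt}\E\phi(U_t)=\tfrac12\E\operatorname{tr}\big(\Sigma\nabla^2\phi(U_t)\big)-\sum_i\E\Big[w_i\int\{\phi(U_t+x)-\phi(U_t)\}\mu_i(\mathrm dx)\Big].
$$
We travel from $0$ to $x$ one level at a time. With $P_{j,\tau}=P_{j-1}+\tau\Pi_j$,
$$
\phi(U+x)-\phi(U)=\sum_j\int_0^1\ip{\Pi_jx}{\nabla\phi(U+P_{j,\tau}x)}\dd\tau .
$$
Inside an expectation, shifting $Z$ by $y$ amounts to multiplying by
$$
E(y)=\exp\big(\ip y{K^{-1}Z}-\tfrac12\ip y{K^{-1}y}\big).
$$
For symmetric $S$, the matrix $S^\flat=\sum_j\Pi_jSP_{j,1/2}$ has symmetric part $S/2$. Gaussian integration by parts and $\E\xi_i=0$ therefore give
\begin{equation}\label{eq:cont}
\frac{\mathrm d}{\mathrm dt}\E\phi(U_t)=\E\ip{\nabla\phi(U_t)}{H_t},\qquad H_t=\Sigma^\flat K^{-1}Z-\sum_iw_iv_i,
\end{equation}
where
$$
v_i=\sum_j\int_0^1\!\!\int\Pi_jx\,\{E(P_{j,\tau}x)-1\}\,\mu_i(\mathrm dx)\dd\tau .
$$
Thus the laws of $U_t$ solve the continuity equation with velocity $\mathbf v_t(y)=\E[H_t\mid U_t=y]$. This field is a ratio of Gaussian convolutions of compactly supported measures and their gradients, the factor $1/t$ being cancelled by $\pr(\varepsilon_i=0)$. It is locally bounded and locally Lipschitz, uniformly in $t$, and $\int_0^1\E|\mathbf v_t(U_t)|\dd t<\infty$. Under these conditions, the solution of $\dot y_t=\mathbf v_t(y_t)$ started from the law of $U_0$ exists almost surely on $[0,1]$, and $y_t$ has the law of $U_t$ \citep[Proposition~8.1.8]{AGS08}. The coupling $(y_0,y_1)$ does not depend on $h$.

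Let $\Lambda_t=\e^{\ip h{y_t}}/\E\e^{\ip h{U_t}}$, and let $\E^h$ denote expectation with weight proportional to $\e^{\ip h{U_t}}$. By \eqref{eq:cont} with $\phi=\e^{\ip h\cdot}$,
$$
\dot\Lambda_t=\Lambda_t\big(\ip h{\mathbf v_t(y_t)}-\E^h\ip h{H_t}\big).
$$
The weight does not change conditional laws given $U_t$. Jensen's inequality thus yields
\begin{equation}\label{eq:flow}
\E|\Lambda_1-\Lambda_0|\leq\int_0^1\big(\mathrm{Var}^h\ip h{H_t}\big)^{1/2}\dd t .
\end{equation}

\emph{Step 3: the variance.} Under $\E^h$ we have $Z=Kh+K^{1/2}G$ with $G$ standard Gaussian, and $G,w_1,\dots,w_n$ are independent. Since $0\leq\E\e^{\ip h{\xi_i}}-1\lesssim a^2$, we have $|\E^hw_i-1|\lesssim a^2$ and $\E^hw_i^2\leq1/t$. For $y=P_{j,\tau}x$ with $x$ in the support of $\mu_i$, and $z=K^{-1/2}y$,
$$
E(y)=\e^{\ip hy}E_0(z),\quad E_0(z)=\e^{\ip zG-|z|^2/2},\quad|\ip hy|\lesssim a,\quad|z|\leq1,\quad|z|^2\lesssim D_j/k_t .
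$$
Hence the $L^2$ norm of $\ip h{v_i}$ is $\lesssim\sum_ja_j(a+\sqrt{D_j/k_t})$. Replacing every $w_i$ by $1$ therefore changes $\ip h{H_t}$ in $L^2$ by
\begin{equation}\label{eq:b0}
\lesssim\sqrt{T/t}\,\sum_ja_j\big(a+\sqrt{D_j/k_t}\big).
\end{equation}

Put $\bar\mu=\sum_i\mu_i$. Up to a constant, $\sum_i\ip h{v_i}$ equals
$$
\sum_j\int_0^1\!\!\int\ip{h_j}x\Big[\ip zG+(\e^{\ip hy}-1)\ip zG+\e^{\ip hy}\{E_0(z)-1-\ip zG\}\Big]\bar\mu(\mathrm dx)\dd\tau .
$$
The first term in the bracket gives $\ip h{\Omega^\flat K^{-1/2}G}$. Its difference with $\ip h{\Sigma^\flat K^{-1}Z}$ has standard deviation at most
\begin{equation}\label{eq:b1}
k_t^{-1/2}\sum_j|P_j(\Omega-\Sigma)h_j| .
\end{equation}

For the other two terms fix $j$ and $\tau$. The matrix $S=\int zz^\top\bar\mu(\mathrm dx)$ has rank $\lesssim D_j$ and norm $\lesssim T/k_t$. By the Cauchy--Schwarz inequality, the second term has standard deviation $\lesssim a_ja\sqrt n\,\|S\|^{1/2}$. The expressions in braces at $z$ and $z'$ have covariance $\e^{\ip z{z'}}-1-\ip z{z'}$, which lies in $[0,\ip z{z'}^2]$. So the third term has variance $\lesssim a_j^2\operatorname{tr}S^2$. Together they contribute
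\begin{equation}\label{eq:b2}
\lesssim a^2\,Tk_t^{-1/2}+\sum_ja_j\sqrt{D_j}\;T/k_t .
\end{equation}
As $k_t\gtrsim1+tT$, the integrals over $t$ of \eqref{eq:b0}, \eqref{eq:b1} and \eqref{eq:b2} are bounded by \eqref{eq:gauss}. We conclude by \eqref{eq:flow} and (F2).
\end{proof}

The flow depends measurably on the laws $\mu_i$, so the proposition can be applied conditionally.

\appendix

\section{Useful lemmas}\label{app:lem}

In Appendices \ref{app:lem} to \ref{app:main} we assume $\kappa<2$. In particular $\alpha,\beta>1/2$.

\subsection{Truncation and cluster estimates}

\begin{lemma}\label{lem:trunc}
For $\theta\in\Theta$, the laws of $N$ on $[0,T]$ under $\theta$ and $\theta^\ell$ are at negligible total variation distance. The stationary processes with parameters $\theta(u)$ and $\theta^\ell(u)$ can be coupled so that $X_0(g)/\sqrt{\lambda_0}$ for the first and $X_0(g^\ell)/\sqrt{\lambda_0}$ for the second are at negligible $L^2$ distance, whenever $|g|\leq1$ and $|g(s)|\leq\e^{-ds}$ for $s>\ell$.
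\end{lemma}

\begin{proof}
Delete each point born more than $\ell$ after its parent, with its descendants. The mean density $r$ of the deleted points satisfies $|r|_\infty\leq C\e^{-d\ell}+\zeta|r|_\infty$, so it is negligible. This proves the first claim. It also makes the differences of $X_0$ and of $\lambda_0$ negligible in $L^1$. These variables have moments $\lesssim1$ of every order \citep[Proposition~6]{RvS19}, and $\lambda_0\geq\nu_*$. H\"older's inequality gives the second claim.
\end{proof}

From now on the process is driven by $\theta^\ell$, and directions $g$ vanish at lags above $\ell$. Put $\zeta'=(1+\zeta)/2$. A measurable $\vartheta=(\nu,p)=\vartheta^\ell$ is \emph{admissible} if $\nu_*\leq\nu\leq2R$, $0\leq p\leq2R$, and the kernel $p(t-s;t/T)$ has integral at most $\zeta'$ both in $s$ and in $t$. This set is convex. For large $T$ it contains $\theta^\ell+\tau g$ whenever $\theta\in\Theta$, $0\leq g\leq1$ and $0\leq\tau\leq1/T$.

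\begin{lemma}\label{lem:clus}
The following hold uniformly over admissible parameters.
\begin{itemize}
\item[(i)] With overwhelming probability, every cluster meeting $[-T,T]$ has length less than $\ell^2$. For intervals $W$ of length $|W|\geq\ell$, we have $\E\e^{cN(W)}\leq\e^{C|W|}$.
\item[(ii)] For bounded $g$ and $u=t/T$,
$$
c\ell^{-2}|g(u)|_2^2-\negl|g|_\infty^2\leq\E[X_t(g)^2/\lambda_t]\leq\nu_*^{-1}\E X_t(|g|)^2\leq C\ell|g(u)|_2^2 .
$$
\end{itemize}
\end{lemma}

\begin{proof}
The size of a cluster is dominated by the total size $Z$ of a Galton--Watson tree with Poisson$(\zeta')$ offspring, which has an exponential moment. Its length is at most $\ell(Z-1)$. Hence the expected number of exceptional clusters in (i) is at most $CT\e^{-c\ell}$. Campbell's formula gives $\log\E\e^{cN(W)}\leq2R\,\E[(|W|+\ell Z)(\e^{cZ}-1)]$, which completes (i).

For (ii), the operator $(\mathsf K\phi)(s)=\int\phi(t)p(t-s;t/T)\dd t$ has norm at most $\zeta'$ on $L^1$ and on $L^\infty$, hence on $L^2$. If $\chi=\phi-\mathsf K\phi$, then $\int\chi\dd N$ differs by a constant from $\int\phi\,(\mathrm dN-\lambda\dd t)$. Since $\nu_*\leq\E\lambda_t\leq C$, its variance lies between $c|\chi|_2^2$ and $C|\chi|_2^2$. Take $\chi=g(t-\cdot,u)$, for which $|\E\int\chi\dd N|\leq C\sqrt\ell|\chi|_2$. We get $c|g(u)|_2^2/\ell\leq\E X_t(g)^2\leq C\ell|g(u)|_2^2$. Finally $\lambda_t\leq C\ell$ with overwhelming probability, by (i).
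\end{proof}

\subsection{Local likelihoods}

Choose a power of two $n$ such that $b=T/n\in[\ell^7,2\ell^7)$. Let $W\subset[-T,T]$ be an interval of length at most $2b$. Denote by $\pr^W_\vartheta$ the law on $W$ of the process having no point before $W$, conditioned on $N(W)\leq b^2$. By Lemma~\ref{lem:clus}(i), it agrees with the law of $N$, up to a negligible error, outside the first $\ell^2$ time units of $W$.

A \emph{factor} $k_\vartheta$ with window $W$ is the density, under $\pr^W_\vartheta$, of the configuration on a subset of $W$, possibly given the configuration on another subset. If the condition has more than $b^2$ points, the factor is taken to be the point mass at the empty configuration.

\begin{lemma}\label{lem:fac}
For admissible $\vartheta$, the first two derivatives of $\log k_\vartheta$ in the direction $g$ are $\lesssim|g|_\infty$ and $\lesssim|g|_\infty^2$ in absolute value. These bounds hold for all configurations, and the sup norms are over times in $W$.

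Consequently, for $t\in[0,T]$, the law of $N$ on $[t-\ell,t)$ under $\theta^\ell$ is at total variation distance $\lesssim\eta=T^{-\min(\beta,1)}$ from its law under the constant parameter $\theta^\ell(t/T)$. Moreover
\begin{equation}\label{eq:eta}
\eta\leq\min(\delta^2,\delta^{1+1/\alpha}).
\end{equation}
\end{lemma}

\begin{proof}
The unnormalised log-likelihood $\int_W\log\lambda\dd N-\int_W\lambda\dd t$ has derivatives
$$
\int_W\frac{X_t(g)}{\lambda_t}(\mathrm dN-\lambda_t\dd t)\quad\text{and}\quad-\int_W\frac{X_t(g)^2}{\lambda_t^2}\dd N ,
$$
which obey the bounds when $N(W)\leq b^2$. Integrating out part of the configuration averages the first derivative. It averages the second and adds the variance of the first. A factor is a ratio of two such integrals, so the bounds persist.

For the second claim use $W=[t-\ell-L,t)$, where the two parameters differ by $\lesssim\eta$. Inequality \eqref{eq:eta} is clear for $\beta\geq1$. Otherwise $\beta(2+\kappa)=2\beta+1+\beta/\alpha\geq2+1/(2\alpha)\geq1+1/\alpha$.
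\end{proof}

\subsection{The periodic likelihood}

Here $\vartheta=(\nu,p)$ is admissible and constant in time. On the circle, $X_t(g)$ is computed with lags modulo $L$, and we put $\varphi_g(x)=L^{-1}\sum_{t\in x}X_t(g)$.

\begin{lemma}\label{lem:circ}
Under $f_\vartheta\dd\mu$, every moment of $|x|$ is $\lesssim1$ and the set $\{|x|>CL\}$ has negligible mass. For $|g|_\infty\leq1$,
$$
\int\varphi_gf_\vartheta\dd\mu=\E_\vartheta[\lambda_0X_0(g)]+\negl,\qquad
\frac4L\int\big(\mathrm D\sqrt{f_\vartheta}\,g\big)^2\dd\mu=I_\vartheta(g)+\negl .
$$
\end{lemma}

\begin{proof}
Expand $\prod_{t\in x}\lambda_t(x)$ by letting each point choose either the baseline or a parent. The components of the resulting graph are rooted trees, and cycles with trees attached. Let $B(z)$ be the generating function of the total size of a Galton--Watson tree with Poisson$(\int p)$ offspring. The exponential formula gives
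$$
\int z^{|x|}f_\vartheta\dd\mu=\exp\Big\{\nu L(B(z)-1)+\sum_{k\geq1}\frac{c_k}kB(z)^k\Big\},\qquad c_k=L\sum_{j\geq1}p^{*k}(jL).
$$
A cycle must go round the circle in steps of at most $\ell$, so $c_k=0$ for $k<\ell^2$. Also $c_k\leq2RL\zeta'^{\,k-1}$. Taking $z=1+1/L$, and then a fixed $z>1$ close to $1$, proves the first sentence. At $z=1$ we see that $\mathcal Z(\vartheta)=\int f_\vartheta\dd\mu$ equals $1+\negl$. Its first two derivatives in a direction $0\leq g\leq1$ are negligible, since those of $c_k$ vanish for $k<\ell^2$ and are $\lesssim k^2\zeta'^{\,k}$.

The graphs without cycles sum to the probability density of the Poisson cluster process on the circle. The other graphs have negligible total mass $\mathcal Z-1$. On an arc of length $\ell+1$, this cluster process agrees with the stationary process on the line unless some cluster has length at least $\ell^2$. By rotation invariance,
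\begin{equation}\label{eq:palm}
\frac1L\int\sum_{t\in x}\chi_t\,f_\vartheta\dd\mu=\E_\vartheta[\lambda_0\chi_0]+\negl
\end{equation}
for every shift-covariant function $\chi_t$ of the points in $[t-\ell,t)$ that is polynomially bounded in their number. The choice $\chi_t=X_t(g)$ gives the first identity. For $0\leq g\leq1$, differentiating $\mathcal Z$ twice gives
$$
\int\frac{(\mathrm Df_\vartheta\,g)^2}{f_\vartheta}\dd\mu=\mathrm D^2\mathcal Z(g,g)+\int\sum_{t\in x}\frac{X_t(g)^2}{\lambda_t^2}f_\vartheta\dd\mu .
$$
The second identity follows from \eqref{eq:palm}, and extends to signed $g$ by polarisation.
\end{proof}

\subsection{Multiresolution spaces and second moments}

Let $a_j=2^{-j}\delta$ and $D_j=a_j^{-\kappa}$, and let $J$ be the first index with $a_J\leq\delta^2$. Let $x_j$ and $y_j$ be the largest powers of two not exceeding $a_j^{1/\alpha}$ and $a_j^{1/\beta}/2$. Split $[0,1]$ into $Q=1/y_0$ equal \emph{blocks}. Let $A$ be the union of the odd blocks and $B$ that of the even ones. Everything said of $A$ holds for $B$. We have
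\begin{equation}\label{eq:sizes}
\sum_ja_j\sqrt{D_j}\lesssim\epsilon_T,\qquad\sqrt Q\,\delta\lesssim\epsilon_T,\qquad D_J\lesssim T,\qquad Ty_J\geq T^c .
\end{equation}
The last bound holds because $T\delta^{2/\beta}=\delta^{1/\beta-2-1/\alpha}$.

A cell of level $j$ is the product of $\{*\}$, or of a dyadic interval of length $x_j$ in $(0,\ell]$, with a dyadic interval of length $y_j$ in $A$. Let $V_j$ consist of the functions which, on each such cell, are polynomials of degree less than $\lceil\alpha\rceil$ in the lag and less than $\lceil\beta\rceil$ in time (degree zero if $\beta=\infty$). Put $V=V_J$, with the $L^2$ inner product, and let $P_j$ be the orthogonal projection onto $V_j$. By equivalence of norms on polynomials,
\begin{equation}\label{eq:poly}
\dim V_j\lesssim D_j,\qquad|g|_\infty\leq C\sqrt{D_j}\,|g|_2\quad(g\in V_j),\qquad|P_jg|_\infty\leq C|g|_\infty .
\end{equation}
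Call $g$ \emph{smooth} if its $C^\alpha$ norms in the lag and its $C^\beta$ norms in time are at most $C$. Since $P_j$ is a product of a projection in the lag and a projection in time, Taylor's formula in each variable gives $|g-P_jg|\leq Ca_j$ on every cell for smooth $g$.

Let $M(\theta)$ be the function with $M(*,u)=m(u)$, and with $M(s,u)$ equal to the density of pairs at distance $s$ in the stationary process with parameter $\theta(u)$. For this process $\E[\lambda_0X_0(g)]=\ip g{M(\theta)(u)}$.

\begin{lemma}\label{lem:mom}
For $\theta,\theta'\in\Theta$, the function $M(\theta)$ is smooth, $|M(\theta)-M(\theta^\ell)|_\infty$ is negligible, and
$$
|\theta-\theta'|_\infty\lesssim|P_0M(\theta)-P_0M(\theta')|_\infty+\delta .
$$
\end{lemma}

\begin{proof}
Fix $u$. Let $\psi=\sum_{k\geq1}p^{*k}$, let $\iota$ be the Dirac mass at $0$, and write $\check\psi(s)=\psi(-s)$. The pair density is $m^2+r$, where the covariance measure is $m\iota+r=m(\iota+\psi)*(\iota+\check\psi)$. By (LS-1) and (LS-2), $\psi$ and $r$ are at most $C\e^{-d|s|}$.

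The map $p\mapsto\psi$ has bounded derivatives of all orders in $L^1\cap L^\infty$ on $\{|p|_1\leq\zeta,|p|_\infty\leq R\}$, and $u\mapsto p(\cdot;u)$ is $C^\beta$ in that space. This gives smoothness in time and the truncation bound. For the lag, use $\psi=p+p*\psi$ and, inductively in $k<\alpha$,
$$
(p*\psi)^{(k)}=\sum_{i<k}p^{(i)}(0+)\,\psi^{(k-1-i)}+p^{(k)}*\psi .
$$
The last term inherits the H\"older bound of $p^{(k)}$ because $\psi\in L^1\cap L^\infty$. So $\psi$, and then $r=m(\psi+\psi*\check\psi)$, have bounded $C^\alpha$ norms on $(0,\infty)$.

Since $(\iota-p)*(m\iota+r)=m(\iota+\check\psi)$, we have the Wiener--Hopf equation $r=mp+r*p$ on $(0,\infty)$ \citep{Ha71,BM16}. Subtracting the same equation for $\theta'$ gives
$$
(m\iota+r)*(p-p')=(r-r')-(m-m')p'-(r-r')*p'\quad\text{on }(0,\infty).
$$
Convolution with $\iota-\check p$ only uses values at larger arguments, and turns the left side into $m(\iota+\psi)*(p-p')$. This function vanishes on $(-\infty,0)$. Convolving with $\iota-p$ yields $|p-p'|_\infty\leq C(|m-m'|+|r-r'|_\infty)$. With $\nu=m(1-\int p)$ and the exponential tails, we get
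$$
|\theta-\theta'|_\infty\lesssim|(M(\theta)-M(\theta'))^\ell|_\infty+\negl .
$$

Finally, consider a cell of level $0$ together with its translate in the adjacent block of $B$. There the smooth function $M(\theta)-M(\theta')$ is within $C\delta$ of one polynomial. The sup norm of this polynomial is controlled by its sup norm on the half lying in $A$. The claim follows.
\end{proof}

\section{Local equivalence}\label{app:loc}

\subsection{Anchors and gaps}

For $0\leq i<n$, the $i$th \emph{anchor} is $[ib+L,ib+L+\ell)$, with window $W_i=[ib,ib+L+\ell)$. The \emph{gaps} are the $n+1$ remaining intervals of $[0,T]$. The window of the gap between anchors $i$ and $i+1$ is the convex hull of $W_i\cup W_{i+1}$. The first and last gaps have windows $[-L,L+\ell)$ and $[T-b,T]$.

In the \emph{surrogate model} the anchors are drawn independently from their marginal factors. The gaps are then drawn independently from their factors given the adjacent anchors.

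For every admissible parameter, this model is at negligible total variation distance from the true one. Indeed, the true anchors become independent once clusters of length at least $\ell^2$ are deleted. Since the memory is $\ell$, the true gaps are conditionally independent, and each depends only on the adjacent anchors. Lastly, if two joint laws are within $\epsilon$, their conditional laws are within $2\epsilon$ on average.

Let $\cH_A$ be the part of the surrogate model formed by the anchors in $TA$ and the gaps between two anchors of the same block of $A$. All its windows lie in $TA$, and $\cH_A$ and $\cH_B$ are independent. In each block of $A$, take the real-time interval from the end of the first anchor to the end of the last, and call their union $A^\circ$. Thus $A^\circ$ misses a length $b$ in each block.

Fix $\theta_0\in\Theta$. In $\cH_A$ at $\theta_0^\ell$, let $\Sigma_a$ be the Fisher information of the anchors and $\Sigma_g$ the expected conditional information of the gaps. Let $\Sigma_f\leq\Sigma_a$ be the information of the first anchors of the blocks. Put $\Sigma^\circ(g)=\int_{A^\circ}\E[X_t(g)^2/\lambda_t]\dd t$.

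\begin{lemma}\label{lem:info}
As forms on $V$, we have $\|\Sigma_a+\Sigma_g-\Sigma_f-\Sigma^\circ\|=\negl$, $\|\Sigma_a\|+\|\Sigma_g\|\lesssim T$ and $\lambda_{\min}(\Sigma_g)\gtrsim T$.
\end{lemma}

\begin{proof}
Consider a second model, in which the first anchor of each block is drawn from its factor and the process then follows its intensity on $A^\circ$. It is also at negligible distance from the true law. Its information is $\Sigma_f(g)+\Sigma^\circ(g)+\negl|g|_\infty^2$, while that of $\cH_A$ is $\Sigma_a+\Sigma_g$.

Let $0\leq g\leq1$ and $\tau\leq1/T$. In both models, the second derivative of the square root of the density along $\theta_0^\ell+\tau g$ has $L^2$ norm at most $T^C$, by Lemmas \ref{lem:clus} and \ref{lem:fac}. Thus the $L^2$ distance between these square roots at $0$ and at $\tau$ is $\tau/2$ times the square root of the information, up to $\tau^2T^C$. The two distances differ negligibly. Taking $\tau=T^{-k}$ with $k$ arbitrary shows that the two informations differ negligibly. Polarisation and \eqref{eq:poly} give the first claim.

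For $g\in V$, the supremum of $|g(u)|_2^2$ on a time interval of level $J$ is at most $C$ times its average there. By \eqref{eq:sizes}, such an interval contains $ny_J\to\infty$ windows $W_i$, and $A^\circ$ covers all but a vanishing fraction of it. Lemma~\ref{lem:clus}(ii) therefore gives
$$
cT\ell^{-2}|g|_2^2\leq\Sigma^\circ(g)\leq CT\ell|g|_2^2 .
$$
The information of anchor $i$ is at most that of $\pr^{W_i}$. This is at most twice the information before conditioning, hence at most $C\int_{W_i}\E X_t(|g|)^2\dd t$. Summing gives $\Sigma_a(g)\leq C\ell^4n|g|_2^2\leq CT\ell^{-3}|g|_2^2$. The bounds on $\Sigma_g$ now follow from the first claim.
\end{proof}

\subsection{The local approximation}

Let $\cG_A$ be the restriction of \eqref{eq:wn} to $u\in A$, and put $\Sigma_A(g)=T\int_AI_{\theta_0^\ell(u)}(g(u))\dd u$.

\begin{proposition}\label{prop:loc}
On $\Theta(\theta_0)$, both $\cH_A$ and $\cG_A$ are at distance $\lesssim\epsilon_T$ from $\cN(\Sigma_A)$ with parameter $h=P_J(\theta-\theta_0)$.
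\end{proposition}

\begin{proof}
Put $h_j=(P_j-P_{j-1})h$. Then $|h_j|_\infty\lesssim a_j$, by locality for $j=0$ and by smoothness for $j\geq1$. Also $|\theta^\ell-\theta_0^\ell-h|\lesssim\delta^2$ on $A$.

\emph{Exponential families.} The score of a factor at $\theta_0^\ell$ is a centred random vector $\xi\in V$. By Lemma~\ref{lem:fac} and \eqref{eq:poly}, $|P_j\xi|^2\lesssim D_j$ and $|\ip{h_j}\xi|\lesssim a_j$. The log-likelihood ratio of the factor differs from $\ip h\xi$ by $\lesssim\delta^2$. Replacing the factor by its tilt thus costs $\lesssim\delta^4$ in squared Hellinger distance. Doing so for all gaps given the anchors, and then for all anchors, costs $\lesssim\sqrt T\delta^2=\epsilon_T$. Write $\E^h$ for expectation in the tilted model.

\emph{The gaps.} Given the anchors, we apply Proposition~\ref{prop:gauss} to the gap scores, with $\Sigma=\Sigma_g$ and $\Gamma=0$. Here $\Omega=\sum_i\Omega_i$, where $\Omega_i$ depends on anchors $i$ and $i+1$ only, and $\E^0\Omega=\Sigma_g$. The density of these two anchors under $\E^h$ with respect to $\E^0$ differs from $1$ by $\lesssim\delta$. So $\|\E^h\Omega\|\lesssim T$, and also $\|\Omega_i\|\lesssim D_J\lesssim T$.

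For a sum $S$ of independent nonnegative matrices of norm at most $\rho$, the matrix Chernoff bound of \citet{Tr12} gives $\pr(\|S\|\geq t)\leq2^{-t/\rho}\dim V$ when $t\geq2\e\|\E S\|$. Applied to even and odd $i$ separately, it shows that $\|\Omega\|\lesssim T$ with overwhelming probability. On this event \eqref{eq:ass} holds, by Lemma~\ref{lem:info}.

It remains to average the last term of \eqref{eq:gauss}. The vectors $P_j\Omega_ih_j$ are $1$-dependent and have norms $\lesssim a_j\sqrt{D_j}$. Hence $\E^h|P_j(\Omega-\E^h\Omega)h_j|\lesssim a_j\sqrt{TD_j}$. For a unit vector $e$, the Cauchy--Schwarz inequality gives
$$
|\ip e{(\E^h\Omega-\Sigma_g)h_j}|\lesssim\delta\sum_i\E^0|\ip e{\Omega_ih_j}|\lesssim\delta a_j\sum_i\big(\E^0\Omega_i(e)\big)^{1/2}\lesssim T\delta a_j .
$$
By \eqref{eq:sizes}, the mean error is $\lesssim\epsilon_T$. The gaps are now replaced by $\cN(\Sigma_g)$, independent of the anchors.

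\emph{The anchors.} Apply Proposition~\ref{prop:gauss} to the anchor scores, with $\Sigma=\Omega=\Sigma_a$ and $\Gamma=\Sigma_g$. At cost $\lesssim\epsilon_T$ we reach $\cN(\Sigma_a+\Sigma_g)$. By Lemma~\ref{lem:info}, (F1) and $\Sigma_f(h)\lesssim Q\delta^2$, we may replace it by $\cN(\Sigma^\circ)$.

\emph{Freezing the parameter.} Let $\pi_t$ be the density of $N$ on $[t-\ell,t)$ under $\theta_0^\ell$. Then $(X_t(h)\sqrt{\pi_t/\lambda_t})_{t\in A^\circ}$ is a mean map for $\cN(\Sigma^\circ)$. Replace $\pi_t$ by the stationary density with parameter $\theta_0^\ell(t/T)$. By Lemmas \ref{lem:clus}(i) and \ref{lem:fac}, this moves the mean by $\lesssim\sqrt{T\eta}\,\delta\leq\epsilon_T$. Enlarging $A^\circ$ to $TA$ moves it by $\lesssim\sqrt Q\delta$. We have reached $\cN(\Sigma_A)$.

\emph{The white noise.} For $k=1,2$, the $k$th derivative of $\sqrt{f_\vartheta}$ in the direction $g$ is $\lesssim(1+|x|)^4|g|_\infty^k\sqrt{f_\vartheta}$ in absolute value. By Lemma~\ref{lem:circ}, with norms taken over $u\in A$,
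\begin{equation}\label{eq:lin}
|F(\theta)-F(\theta_0)-\mathrm DF_{\theta_0}h|\lesssim\sqrt T\delta^2,\qquad|\mathrm DF_{\theta_0}g|^2=\Sigma_A(g)+\negl|g|_2^2\quad(g\in V).
\end{equation}
We conclude by (F1).
\end{proof}

\section{Proof of Theorem \ref{thm:main} and its corollaries}\label{app:main}

\subsection{Preliminary estimators}

\begin{lemma}\label{lem:pilot}
Each of $\cH_A$ and $\cG_A$ has an estimator $\hat\theta$, with values in a finite subset of $\Theta$, such that $|\hat\theta-\theta|_\infty\lesssim\delta$ with overwhelming probability. This remains true if the noise level of $\cG_A$ is multiplied by a factor $\lesssim1$.
\end{lemma}

\begin{proof}
Take an orthonormal basis of $V_0$ in which each element $e$ is supported by one cell. If the cell has measure $v$, then $|e|_\infty\leq Cv^{-1/2}$, $|e|_1\leq\sqrt v$, $y_0/v\lesssim\delta^{-1/\alpha}$ and $T^{-1/2}\lesssim\delta\sqrt v$.

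Suppose that each $\ip e{M(\theta)}$ is estimated with error $\lesssim r\sqrt v$, where $r\geq\delta$. Then $P_0M(\theta)$ is estimated with uniform error $\lesssim r$. Choose the best fit in a finite subset of $\Theta$ whose image under $P_0M$ is $\delta$-dense in $P_0M(\Theta)$. By Lemma~\ref{lem:mom} it estimates $\theta$ with uniform error $\lesssim r$.

\emph{The Hawkes process.} We may compute under the true law with parameter $\theta^\ell$. Use $T^{-1}\int_{A^\circ}X_t(e)\,N(\mathrm dt)$. By Lemmas \ref{lem:fac} and \ref{lem:mom} and by \eqref{eq:eta}, its bias is $\lesssim|e|_\infty(y_0\eta+1/T)\lesssim\delta\sqrt v$.

Split the integral over the intervals $[ib,(i+1)b)$. The terms are $\lesssim v^{-1/2}$ with overwhelming probability. Their absolute first moments sum to $\lesssim T\sqrt v$, by the same bias computation for $|e|$. After deleting long clusters and truncating, the even terms are independent, as are the odd ones, and their variances sum to $\lesssim T$. Bernstein's inequality gives a stochastic error $\lesssim T^{-1/2}\lesssim\delta\sqrt v$ with overwhelming probability.

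\emph{The white noise.} Split $Y$ into a fixed number of independent copies with larger noise. Integrals below are over $u\in A$ and $x$. On $\{|x|\leq CL\}$ we have $\varphi_g^2\lesssim\varphi_{g^2}$. Lemma~\ref{lem:circ} thus gives, for $g\in V_0$ with $|g|_2=1$,
\begin{equation}\label{eq:phi}
\int\varphi_gf_\theta=\ip g{M(\theta)}+\negl,\qquad\int\varphi_g^2f_\theta\lesssim1,\qquad\int|\varphi_g|f_\theta\lesssim|g|_1 .
\end{equation}

Discretising $P_0\theta$ gives a subset of $\Theta$ of log-cardinality $\lesssim D_0=T\delta^2$ which approximates every $F(\theta)$, on $A$, to within $\lesssim\sqrt T\delta$. Let $\tilde\theta$ maximise the likelihood of the first copy over this subset. A union bound gives $|\sqrt{f_{\tilde\theta}}-\sqrt{f_\theta}|_2\lesssim\delta$ with overwhelming probability. By \eqref{eq:phi} and the Cauchy--Schwarz inequality, $|P_0M(\tilde\theta)-P_0M(\theta)|_2\lesssim\delta$. Hence $|\tilde\theta-\theta|_\infty\lesssim\delta\sqrt{D_0}=\epsilon_T$.

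Suppose now that $|\tilde\theta-\theta|_\infty\lesssim r\leq T^{-c}$. With a new copy, estimate $\ip e{M(\theta)}$ by $2\int\varphi_e\sqrt{f_{\tilde\theta}}\dd Y-\int\varphi_ef_{\tilde\theta}$. Given $\tilde\theta$, this is Gaussian with standard deviation $\lesssim T^{-1/2}$ and mean
$$
\int\varphi_ef_\theta-\int\varphi_e\big(\sqrt{f_\theta}-\sqrt{f_{\tilde\theta}}\big)^2 .
$$
On $\{|x|\leq CL\}$ we have $|\log(f_{\tilde\theta}/f_\theta)|\lesssim r$. By \eqref{eq:phi}, the last integral is $\lesssim r^2\sqrt v+\negl$. The error thus improves from $r$ to $\delta+r^2$. A bounded number of such steps leads from $\epsilon_T$ to $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We replace $\cH_T$ by the surrogate model, at negligible cost. It consists of $\cH_A\otimes\cH_B$ and $Q+1$ further gaps. These gaps can be simulated from their factors at the estimator $\hat\theta$ computed from $\cH_A$. By Lemma~\ref{lem:fac}, the conditional squared Hellinger error is $\lesssim Q\delta^2$ with overwhelming probability. Thus $\Delta(\cH_T,\cH_A\otimes\cH_B)\lesssim\epsilon_T$.

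Now use (F3) and Proposition~\ref{prop:loc}, with $c_*$ large enough for Lemma~\ref{lem:pilot}. The estimator from $\cH_A$ lets us replace $\cH_B$ by $\cG_B$. The estimator from $\cG_B$ then lets us replace $\cH_A$ by $\cG_A$. Since $\cG_A\otimes\cG_B=\cG_T$, the global bound is proved.

For the local statement, apply Proposition~\ref{prop:loc} to $\cG_A$ and $\cG_B$. By Lemma~\ref{lem:clus}(ii), replacing $h$ by $\theta^\ell-\theta_0^\ell$ moves the mean by $\lesssim\sqrt T\delta^2$. Lemma~\ref{lem:trunc} removes the truncation. The last assertion is Lemma~\ref{lem:pilot}. \qed

\subsection{Proof of Corollary \ref{cor:clt}}

By Theorem~\ref{thm:main} we may work in $\cG_T$. Split it into two independent observations carrying the fractions $1/\ell$ and $1-1/\ell$ of the information. The first gives $\hat\theta$ as in Lemma~\ref{lem:pilot}. Let $\bar V$ be the sum of the spaces $V$ built on $A$ and on $B$, and let $h$ be the projection of $\theta-\hat\theta$ onto $\bar V$. By \eqref{eq:lin}, the second observation is within $o(1)$ in total variation of a Gaussian linear model in $h$. Let $\hat h$ be its least squares estimator, and put
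$$
\hat\Psi=\Psi(\hat\theta)+\mathrm D\Psi_{\hat\theta}\hat h,\qquad
\hat\sigma^2=\frac1{1-1/\ell}\sup_{g\in\bar V}\frac{(\mathrm D\Psi_{\hat\theta}\,g)^2}{|\mathrm DF_{\hat\theta}\,g|^2}.
$$
In the linear model, $\mathrm D\Psi_{\hat\theta}(\hat h-h)/\hat\sigma$ is standard Gaussian. The choice $g=\mathbf 1_{\{*\}}$ shows that $\hat\sigma$ and $\sigma_T(\theta)$ are at least $cT^{-1/2}$. The second derivatives of $\gamma(u;\omega)$ with respect to $\theta(u)\in L^1$ are bounded. So $|\Psi(\theta)-\Psi(\hat\theta)-\mathrm D\Psi_{\hat\theta}h|\lesssim\delta^2$, which is $o(\hat\sigma)$. This proves the limit law.

By \eqref{eq:lin} and Lemmas \ref{lem:trunc} to \ref{lem:fac}, uniformly over $g\in\bar V$,
$$
|\mathrm DF_{\hat\theta}\,g|^2=(1+o(1))\,T\cI_\theta(g)\gtrsim T|g|_2^2 .
$$
Indeed, both $\lambda_0$ and the factor describing $N$ on $[-\ell,0)$ change by a relative amount $\lesssim\delta$ between $\theta$ and $\hat\theta$. Moreover $|(\mathrm D\Psi_{\hat\theta}-\mathrm D\Psi_\theta)g|\lesssim\delta|w|_2|g|_2\leq\sqrt{\epsilon_T}\,|g|_2$. The bound on $\hat\sigma$ follows. \qed

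\subsection{Proof of Corollary \ref{cor:tf}}

At a Poisson process,
$$
I_{\theta_0(u)}(\theta(u)-\theta_0(u))=\nu_0^{-1}\Big(\nu-\nu_0+\nu_0\int p\Big)^2+\int p^2 .
$$
Since $p$ is causal, $\int p^2=(2\pi)^{-1}\int_0^\infty(2\operatorname{Re}\hat p)^2\dd\omega$. So $\cN(T\cI_{\theta_0})$ is the stated model with the signals $\nu_0^{-1/2}(\nu-\nu_0+\nu_0\int p)$ and $2\operatorname{Re}\hat p$. On $\Theta(\theta_0)$ we have $|p(u)|_1+|p(u)|_2\lesssim\delta$. These signals are therefore at $L^2$ distance $\lesssim\delta^2$ from $2\sqrt m-2\sqrt{\nu_0}$ and from $-2\log|1-\hat p|=\log(2\pi\gamma/m)$. We conclude by (F1) and Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:neg}}

\paragraph{A submodel.}
Let $\nu=\nu_*$ and fix $K>6\nu^2$. Put $\alpha'=\alpha\kappa/2\geq\alpha$ and $\beta'=\beta\kappa/2\geq\beta$, so that $1/\alpha'+1/\beta'=2$. Divide the lags $(0,1]$ into $n_1=\lfloor(KT)^{1/(2\alpha')}\rfloor$ equal intervals, and the times $[0,1]$ into $n_2=\lfloor(KT)^{1/(2\beta')}\rfloor$. This gives $D=n_1n_2\sim KT$ rectangles. Both $n_1$ and $T/n_2$ grow like positive powers of $T$.

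Let $\phi_k$ be a fixed smooth bump, rescaled to rectangle $k$, with values in $[0,1]$ and equal to $1$ on a central subrectangle. If $\beta=\infty$, take it constant in time. For $\sigma\in[-1,1]^D$ put
$$
p_\sigma=a\sum_k(1+\sigma_k)\phi_k,\qquad a=c_0(KT)^{-1/2}.
$$
For small $c_0$ and large $T$, all $(\nu,p_\sigma)$ lie in $\Theta$. Points before time $0$ have descendants after $0$ with probability $O(a)$. We may therefore use the law $\pr_\sigma$ of the process started empty at $0$.

Let $\pr$ be the Poisson law with rate $\nu$ on $[0,T]$, and $\Lambda_\sigma=\mathrm d\pr_\sigma/\mathrm d\pr$. Regard $p_\sigma$ and $\phi_k$ as vanishing at $*$. Then $0\leq X_t(p_\sigma)\leq2aN([t-1,t))$. Expand the logarithm in the likelihood. The quadratic term has variance $O(Ta^4)$ by finite-range dependence, and the remainder has mean $O(Ta^3)$. Uniformly in $\sigma$,
\begin{equation}\label{eq:lan}
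\log\Lambda_\sigma=a\sum_k(1+\sigma_k)S_k-\tfrac12v(p_\sigma)+o_\pr(1),\qquad S_k=\frac1\nu\int_0^TX_t(\phi_k)(\mathrm dN-\nu\dd t),
\end{equation}
where $v=T\cI_{(\nu,0)}$ and $v(p_\sigma)$ is bounded. The martingale central limit theorem applies jointly along any two sequences of values of $\sigma$. By contiguity, the $\Lambda_\sigma$ are asymptotically uniformly integrable. Moreover, uniformly in $\sigma,\sigma'$, the total variation distance between $\pr_\sigma$ and $\pr_{\sigma'}$ is
$$
2\Phi\big(\tfrac12v(p_\sigma-p_{\sigma'})^{1/2}\big)-1+o(1),
$$
where $\Phi$ is the standard Gaussian distribution function.

\paragraph{Equivalence forces a symmetry.}
Suppose that $\Delta(\cH_T,\cG'_T)\to0$ along a subsequence, and let $\mu_\sigma$ be the means in $\cG'_T$. Pairwise total variation distances agree up to $2\Delta$. Hence $|\mu_\sigma-\mu_{\sigma'}|^2=v(p_\sigma-p_{\sigma'})+o(1)$ uniformly. Since $p_\sigma+p_{-\sigma}=2p_0$,
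$$
|\mu_\sigma+\mu_{-\sigma}-2\mu_0|^2=2|\mu_\sigma-\mu_0|^2+2|\mu_{-\sigma}-\mu_0|^2-|\mu_\sigma-\mu_{-\sigma}|^2\to0 .
$$
Reflecting the Gaussian observation about $\mu_0$ shows that $(\pr_\sigma)_\sigma$ and $(\pr_{-\sigma})_\sigma$ are asymptotically equivalent.

Draw $\sigma$ uniformly from $\{-1,1\}^D$. A rule selects from the data a set $\mathcal B$ of $q=\lfloor c_1T\rfloor$ rectangles, where $c_1>0$ is chosen below. Put $Z=q^{-1/2}\sum_{k\in\mathcal B}\sigma_k$. By the symmetry, the largest achievable probabilities of $\{Z>0\}$ and of $\{Z<0\}$ differ by $o(1)$. We show that this is false.

\paragraph{The success probability of a rule.}
Write $S_k=N_k/\nu-e_k$, with $N_k=\int X_t(\phi_k)\dd N$ and $e_k=\int X_t(\phi_k)\dd t$. The variable $N_k$ is at most the number of pairs of points $(s,t)$ with $(t-s,t/T)$ in rectangle $k$. In the Mecke formula for the moments of this number, a connected configuration of $j+1\geq2$ points contributes $O(Tn_2^{-1}n_1^{-j})=O(1)$. These moments are thus bounded. Also $n_1e_k$ is at most the number of points in an interval of length $T/n_2+1$. Hence $\E S_k^4\leq C$, and with probability tending to one,
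\begin{equation}\label{eq:ek}
\max_ke_k\leq3\nu/K .
\end{equation}
In particular $a\max_k|S_k|=o_\pr(1)$ and $s^2=a^2\sum_kS_k^2=O_\pr(1)$.

Let $N$ have law $\pr$, independently of $\sigma$, and put $U=a\sum_k\sigma_kS_k$ and $U'=a\sum_kS_k$. Given $N$ and $\mathcal B$, Lindeberg's theorem shows that $(Z,U)$ is asymptotically centred Gaussian, with variances $1$ and $s^2$ and covariance
$$
r_{\mathcal B}=aq^{-1/2}\sum_{k\in\mathcal B}S_k .
$$
Since $n_1\to\infty$, the variance of $v(p_\sigma)$ tends to zero. Along a further subsequence, $v(p_\sigma)$ converges in probability to a constant $\bar v$, and $(U',s,r_{\mathcal B})$ converges in law to some $(\bar U,\bar s,\bar r)$. By \eqref{eq:lan} and uniform integrability, the probability of $\{\pm Z>0\}$ in the Bayesian model is
\begin{equation}\label{eq:succ}
\E[\Lambda_\sigma\mathbf 1\{\pm Z>0\}]\to\E[\rho\,\Phi(\pm\bar r)],\qquad\rho=\e^{\bar U+(\bar s^2-\bar v)/2},\quad\E\rho=1 .
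\end{equation}

\paragraph{Conclusion.}
Let $c_2=\lim a\sqrt q>0$. By \eqref{eq:ek} and $N_k\geq0$, every rule has $-\bar r\leq3c_2\nu/K$. By \eqref{eq:succ}, no rule achieves $\{Z<0\}$ with limiting probability above $\Phi(3c_2\nu/K)$.

On the other hand, the number of pairs in the central part of a rectangle has mean at least $c$ and bounded second moment. So the expected number of rectangles whose central part contains a pair is at least $2c_1T$, for a suitable $c_1$. Adding a point at $t$ changes this number by at most $N([t-1,t+1])$. Its variance is therefore $O(T)$, by the Poincar\'e inequality for Poisson processes \citep{LP17}. With probability tending to one we can thus choose $\mathcal B$ with $N_k\geq1$ for all $k\in\mathcal B$. This rule achieves $\{Z>0\}$ with limiting probability at least $\Phi(c_2(1/\nu-3\nu/K))$. Since $K>6\nu^2$, this exceeds $\Phi(3c_2\nu/K)$, a contradiction. \qed

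\end{document}
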